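# Passive Advection of Helicity in Shell Models: a Proof Uniform in the Reynolds Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that helicity becomes passively advected in an open set of real helical shell models. For time-dependent solutions near a Kolmogorov state, small mirror-odd data as rough as $k^{-\rho}$, with $\rho>2/3$, are $O(k^{-4/3})$ at every positive time. Their back-reaction from wavenumbers above $k$ is $O(k^{-2})$. The joint cascade attracts exponentially and, under helical driving, dissipates both energy and helicity at nonzero rates. No constant depends on the viscosity. We also show that the $k^{-4/3}$ law fails, for typical initial phases, in the complex model for which it was proposed.

*Ducunt volentem fata, nolentem trahunt.* (Seneca)
"The fates lead the willing and drag the unwilling."

## 1. Introduction

A basic question about three-dimensional turbulence is how its two quadratic invariants, energy and helicity, share one inertial range. Kolmogorov's theory uses the energy flux $\epsilon_E$ alone. If helicity is simply carried along by that flux, dimensional analysis [2] gives

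$$E(k)\sim\epsilon_E^{2/3}k^{-5/3},\qquad H(k)\sim\epsilon_H\,\epsilon_E^{-1/3}k^{-5/3},\tag{1}$$

where $\epsilon_H$ is the helicity flux. The exact third-order law for helicity [3] is consistent with (1), and so are simulations [4].

Biferale, Pierotti and Toschi [1] proposed a mechanism in a shell model with amplitudes $u_n^\pm$ of positive and negative helicity. They set $w_n=(u_n^++u_n^-)/2$ and $\lambda_n=(u_n^+-u_n^-)/2$. Matching assumed power laws to the two fluxes, they obtained

$$w_n\sim k_n^{-1/3},\qquad \lambda_n\sim k_n^{-4/3}.\tag{2}$$

They concluded that $\lambda$ has a negligible effect on $w$ at small scales.

Later studies examined the scale at which helicity is dissipated [5, 6] and the recovery of mirror symmetry in higher moments [7]. Their arguments are numerical or phenomenological. Attracting cascades have been constructed rigorously for the Desnyansky–Novikov model [8, 9], which has no helicity. Helicity changes the problem: Melander found numerically that, in a real helical model, solutions leave the Kolmogorov state with exponentially growing helicity (see [10, §3.4.1]). We know of no earlier proof that a passive joint cascade attracts time-dependent solutions.

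In this letter we give such a proof, with a basin of attraction and a relaxation rate independent of the viscosity. The scaling (2) is derived from the equations of motion, and the effect of the back-reaction is bounded for all times. The theorem concerns real amplitudes and an open set of models near one nearest-neighbour model. It also covers small admixtures of the interaction used in [1].

We first introduce the models and show why (2) cannot hold as stated for the complex model of [1]. We then identify the conditions on the couplings under which passivity can be proved, and prove it.

## 2. Shell Models

Let $k_n=2^n$. The model of [1], one of the four classes of [11], is

$$\dot u_n^\pm=-i\,(\mathcal N_{3,n}^\pm)^*-\nu k_n^2u_n^\pm+\delta_{n,1}f^\pm,\tag{3}$$

$$\mathcal N_{3,n}^\pm=k_n\left(\tfrac1{24}u_{n-2}^\mp u_{n-1}^\mp+\tfrac5{12}u_{n-1}^\pm u_{n+1}^\mp-u_{n+1}^\pm u_{n+2}^\mp\right),$$

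with $u_n^\pm=0$ for $n\le0$. Its nonlinearity conserves

$$E=\sum_nE_n=\sum_n\left(|u_n^+|^2+|u_n^-|^2\right),\qquad H=\sum_nH_n=\sum_nk_n\left(|u_n^+|^2-|u_n^-|^2\right).$$

Like the GOY model [12], it has phase symmetries. One of them mixes $w$ with $\lambda$. Let $F_0=0,F_1=1,\dots$ be the Fibonacci numbers, and let $\langle\cdot\rangle$ be a time or ensemble average.

**Proposition 1.** *If $u$ solves (3), so does $e^{\pm iF_{n-1}\vartheta}u_n^\pm$, with the same force. Fix $2j$ consecutive shells with $n\ge2$. The rotated solution satisfies $\langle|\lambda_n|^2\rangle<\frac13\langle|w_n|^2\rangle$ on all of them for at most a fraction $(2/3)^j$ of the angles $\vartheta\in[0,2\pi)$.*

*Proof.* The first shell is unchanged. The phases in each triad $(u_{n-1}^\pm,u_n^\pm,u_{n+1}^\mp)$ cancel, because $F_n=F_{n-1}+F_{n-2}$. This proves the symmetry.

We have $|w_n|^2-|\lambda_n|^2=\mathrm{Re}(u_n^+u_n^{-*})$ and $|w_n|^2+|\lambda_n|^2\ge|u_n^+u_n^-|$. The stated inequality therefore requires $\cos(2F_{n-1}\vartheta+\phi_n)>1/2$, where $\phi_n=\arg\langle u_n^+u_n^{-*}\rangle$ before rotation.

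Keep every second shell. Each retained $F_{n-1}$ exceeds the sum of the earlier ones. Hence the Riesz product $\prod(1+\cos(2F_{n-1}\vartheta+\phi_n))$ has mean one, and Markov's inequality gives the claim. ∎

Thus (2) fails for typical initial phases. This does not contradict the spectra measured in [1], which do not depend on $\vartheta$.

For imaginary amplitudes and forces, (3) reduces to a real system with nonlinearity $\mathcal N_3$. From now on we study real systems

$$\dot u_n^\pm=\mathcal N_n^\pm(u)-\nu k_n^2u_n^\pm,\qquad n\ge1,\tag{4}$$

driven by prescribing the shells $n\le0$. We call $\mathcal N$ a *helical model of range $\ell$* if:

- $\mathcal N_n^+/k_n$ is a fixed quadratic form in the $u_{n+j}^\pm$ with $|j|\le\ell$;
- $\mathcal N_n^-$ is obtained from it by reversing all helicity signs;
- $\mathcal N$ conserves $E$ and $H$ for finitely supported sequences on $\mathbb Z$.

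These models form a finite-dimensional vector space, on which we fix a norm. Two nearest-neighbour examples are

$$\mathcal N_{D,n}^\pm=2^{1/3}\left[k_{n-1}u_{n-1}^+u_{n-1}^--k_nu_n^\mp(w_{n+1}\pm2\lambda_{n+1})\right],$$

$$\mathcal N_{O,n}^\pm=2^{2/3}\left[k_{n-1}u_n^\mp(w_{n-1}\pm\tfrac12\lambda_{n-1})-k_nu_{n+1}^+u_{n+1}^-\right].$$

For $\lambda=0$ they are the Desnyansky–Novikov and Obukhov models. Helical interactions of this kind were used by Melander and by Stepanov and collaborators [10].

The dissipation rates are $\epsilon_E=2\nu\sum k_n^2E_n$ and $\epsilon_H=2\nu\sum k_n^2H_n$, summed over $n\ge1$. The fluxes through shell $n$ are given by the balance

$$\frac d{dt}\sum_{j>n}H_j=\Pi_n^H-2\nu\sum_{j>n}k_j^2H_j\tag{5}$$

and its analogue for $\Pi_n^E$.

## 3. Helicity advection

Put

$$y_n=k_n^{1/3}w_n,\qquad\sigma_n=k_n^{4/3}\lambda_n,\qquad r_n=k_n^{2/3},\qquad\mu_n=\nu k_n^{4/3}.$$

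By mirror symmetry, (4) becomes

$$\dot y_n/r_n=P_n(y)+k_n^{-2}R_n(\sigma)-\mu_ny_n,\qquad\dot\sigma_n/r_n=Q_n(y,\sigma)-\mu_n\sigma_n.\tag{6}$$

Here $P,R$ are quadratic and $Q$ is bilinear, with coefficients independent of $n$. The term $R$ is the back-reaction of $\lambda$ on $w$.

Conservation of $E$ and $H$ gives $\sum y_nP_n=0$ and $\sum(\sigma_nP_n+y_nQ_n)=0$. Apply these identities to a long stretch of a 2-periodic sequence, with values $y,\sigma$ at $n$ and $y',\sigma'$ at $n+1$. Dividing by the length and comparing coefficients gives

$$P_n=\kappa\,y'(y'-y),\qquad Q_n=\kappa(y'-y)\sigma'+\kappa'y'(\sigma'-\sigma)\tag{7}$$

on such sequences. The numbers $\kappa,\kappa'$ depend linearly on $\mathcal N$. They measure the damping of shell-to-shell oscillations in $y$ and in $\sigma$.

| Model | $P_n$ | $Q_n$ | $(\kappa,\kappa')$ |
|---|---|---|---|
| $\mathcal N_D$ | $y_{n-1}^2-y_ny_{n+1}$ | $y_{n+1}\sigma_n-y_n\sigma_{n+1}$ | $(1,-1)$ |
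| $\mathcal N_O$ | $y_{n-1}y_n-y_{n+1}^2$ | $y_n\sigma_{n-1}-y_{n-1}\sigma_n$ | $(-1,1)$ |

For $\mathcal N_3$ one finds

$$12P_n=y_{n-2}y_{n-1}+5y_{n-1}y_{n+1}-6y_{n+1}y_{n+2},$$

$$24Q_n=3y_{n+1}\sigma_{n+2}-6y_{n+2}\sigma_{n+1}+20y_{n+1}\sigma_{n-1}-5y_{n-1}\sigma_{n+1}-8y_{n-1}\sigma_{n-2}-4y_{n-2}\sigma_{n-1},$$

so that $(\kappa,\kappa')=(\frac5{12},\frac5{24})$.

Power counting cannot distinguish these models, but their dynamics differ. Write $\mathbf 1_n$ for the unit sequence at shell $n$.

**Proposition 2.** *Let $\mathcal N=A\mathcal N_D+B\mathcal N_O$ with $A>0$, $B\ge0$ and $A\ne B$. At $\nu=0$ the Kolmogorov solution $y\equiv1$, $\sigma\equiv0$ has an exponentially growing linear mode that decays in $n$. The mode is mirror-odd if $A>B$ and mirror-even if $A<B$.*

*Proof.* The odd and even linearizations have the form $\dot x_n=r_n(ax_{n-1}+dx_n-cx_{n+1})$ with $x_0=0$. The coefficients $(a,d,c)$ are $(B,A-B,A)$ and $(2A+B,B-A,A+2B)$, respectively. Take the one with $d>0$. It has $a<c$.

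If $a=0$, then $\mathbf 1_1$ is a growing mode. Otherwise, $x_n=(a/c)^{n/2}\xi_n$ gives $\dot\xi=r(d+J)\xi$, with $J$ bounded and antisymmetric on $\ell^2$. The inverse $(d+J)^{-1}r^{-1}$ is trace class, with trace

$$\sum_n r_n^{-1}d\,\|(d+J)^{-1}\mathbf 1_n\|_2^2>0.$$

By Lidskii's theorem [14], this trace is the sum of the eigenvalues. One eigenvalue therefore has positive real part, and so does its reciprocal. ∎

This singles out $\mathcal N_0=\mathcal N_D+\mathcal N_O$. We consider the models with

$$\alpha:=|\mathcal N-\mathcal N_0|\le\alpha_0,\qquad\kappa/2\le\kappa'\le2\kappa.\tag{8}$$

This set contains $\mathcal N_0$ plus any small nonnegative multiple of $\mathcal N_3$. It has nonempty interior, since $\mathcal N\mapsto(\kappa,\kappa')$ is onto. Note that $0\le\kappa\le C\alpha$.

For $n\le0$ we prescribe $y_n=1+p(t)$ and $\sigma_n=q(t)$. Let $|\cdot|_{1/2}$ be the norm of bounded $\frac12$-Hölder functions on $[0,\infty)$. For sequences that are constant on $n\le0$, set

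$$\|x\|=\sup_n|x_n|+\sum_{n\ge1}\Big(|x_{n+1}-x_{n-1}|+\kappa|x_n-x_{n-1}|+\mu_n|x_n|\Big).$$

Below we construct a Kolmogorov profile $\bar y$ and a dissipation shell $K$ with $k_K\asymp\nu^{-3/4}$.

**Theorem.** *Fix $\ell\ge2$ and $\rho>2/3$. There are $\alpha_0,\delta_0,\nu_0,\gamma>0$ with the following property. Assume (8), $0<\nu\le\nu_0$, $\delta\le\delta_0$ and*

$$\|y(0)-\bar y\|\le\delta,\qquad|\lambda_n(0)|\le\delta k_n^{-\rho}\ \ (n\ge1),\qquad|p|_{1/2},\,|q|_{1/2}\le\delta.$$

*Then (4) has a unique bounded global solution, and the following hold with constants depending only on $\ell$ and $\rho$.*

*(i) Scaling. For every $t>0$,*

$$w_n\asymp k_n^{-1/3}\ \ (1\le n\le K),\qquad|\lambda_n|\le\frac{C\delta}{\min(t,1)}\,k_n^{-4/3}\ \ (n\ge1).$$

*(ii) Attraction. Two such solutions with the same driving satisfy $\|y-\tilde y\|+\|\sigma-\tilde\sigma\|\le C\delta e^{-\gamma t}$ for $t\ge1$.*

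*(iii) Passivity. From any time $t_0\ge1$, delete $R_n$ from (6) for all $n\ge m$, where $m\ge1$. The resulting solution satisfies, for all $t\ge t_0$,*

$$\|y-\tilde y\|\le C\delta^2k_m^{-2},\qquad\|\sigma-\tilde\sigma\|\le C\delta^3k_m^{-2}.$$

*(iv) Joint cascade. Suppose also that $|q/\eta-1|_{1/2}\le\delta$ for a constant $\eta\ne0$. For $t\ge C\log(2/|\eta|)$ and $1\le n\le K$,*

$$\lambda_n/\eta\asymp k_n^{-4/3},\qquad E_n\asymp H_n/\eta\asymp k_n^{-2/3},\qquad\epsilon_E\asymp\epsilon_H/\eta\asymp1.$$

*Over any later unit time interval, the averages of $\Pi_n^E,\Pi_n^H$ equal those of $\epsilon_E,\epsilon_H$, up to relative errors $O(k_n^{-2/3}+\mu_n)$.*

Part (iv) gives the spectra (1), and places helicity dissipation at the Kolmogorov scale, as argued in [6]. The condition $\rho>2/3$ is the one that makes the initial helicity $4\sum k_nw_n\lambda_n$ absolutely summable uniformly in $\nu$.

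The proof reduces (6) to two tridiagonal operators and bounds their resolvents independently of $\nu$. We write $\|g\|_1=\sum_{n\ge1}|g_n|$. We use repeatedly that $\sum_{j\le n}\mu_j\lesssim\mu_n$ and $\sum_{j\ge n}r_j^{-1}\lesssim r_n^{-1}$.

**Reduction to neighbouring shells.** Set $A=1+\kappa$ and

$$P_n^0=A(y_{n-1}^2-y_ny_{n+1})+y_{n-1}y_n-y_{n+1}^2,$$

$$Q_n^0=y_n(\sigma_{n-1}-\sigma_{n+1})-(y_{n-1}-y_{n+1})\sigma_n+\kappa(y_{n-1}-y_n)\sigma_{n-1}+\kappa'y_{n-1}(\sigma_{n-1}-\sigma_n).$$

By (7), the remainders $P^1=P-P^0$ and $Q^1=Q-Q^0$ vanish on 2-periodic sequences. Their coefficients are $O(\alpha)$. Replace each variable in them by its value at $n$ or $n+1$, according to parity. This writes them as sums of terms that each contain a two-step difference $x_{j+1}-x_{j-1}$.

Similarly, $P^0$ and $Q^0$ are sums of terms containing a two-step difference, or $O(\kappa)$ times a one-step difference. Hence

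$$\|P^0(y)\|_1\lesssim\|y\|^2,\quad\|Q^0(y,\sigma)\|_1\lesssim\|y\|\|\sigma\|,\quad\|P^1(y)\|_1\lesssim\alpha\|y\|^2,\quad\|Q^1(y,\sigma)\|_1\lesssim\alpha\|y\|\|\sigma\|.\tag{9}$$

Let $|x|_X=\sum_{n\ge0}|x_n|/r_n$. Since $|\sigma_n|\le r_n|\sigma|_X$ and $k_n^{-2}r_n^2=k_n^{-2/3}$,

$$\|k^{-2}R(\sigma)\|_1\lesssim|\sigma|_X^2.\tag{10}$$

The same bounds hold for the associated bilinear forms.

**Lemma 1.** *If $D_n=-\theta_nD_{n+1}+f_n$ with $0\le\theta_n\le1$ for $m\le n\le M$, then*

$$\max_{m\le n\le M}|D_n|+\sum_{n=m}^M\Big((1-\theta_n)|D_{n+1}|+|D_n+D_{n+1}|\Big)\le3|D_{M+1}|+4\sum_{n=m}^M|f_n|.$$

*Proof.* Sum $(1-\theta_n)|D_{n+1}|\le|D_{n+1}|-|D_n|+|f_n|$ from any index up to $M$. Then use $D_n+D_{n+1}=(1-\theta_n)D_{n+1}+f_n$. ∎

**The Kolmogorov profile.** The decay estimate in the next lemma is analogous to one in [9].

**Lemma 2.** *For $0\le\kappa\le1$ and small $\nu$ there is a positive sequence $\bar y$ with $\bar y_0=1$, $P_n^0(\bar y)=\mu_n\bar y_n$ and $\|\bar y\|\lesssim1$. For each fixed $M$, it is bounded below on $\{n:\mu_n\le M\}$, uniformly in $\nu$ and $\kappa$.*

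*Proof.* Dropping the bar, the equation is

$$y_{n-1}(Ay_{n-1}+y_n)=y_{n+1}(Ay_n+y_{n+1})+\mu_ny_n.\tag{11}$$

Take a large even $N$, set $y_{N+1}=0$ and $y_N>0$, and solve downwards for the positive root. The left side increases with $y_{n-1}$, so substitution shows that

$$\max\{y_{n+1}/A,\ \min(y_n,y_{n+1})\}\le y_{n-1}\le\max(y_n,y_{n+1})+\mu_n.\tag{12}$$

The value $y_0$ depends continuously on $y_N$, tends to zero with it, and is at least $A^{-N/2}y_N$. We can therefore arrange $y_0=1$. By (12), $\min(y_n,y_{n+1})$ is nonincreasing, hence at most one. Equation (11) also gives

$$\mu_ny_n\le y_{n-1}(2y_{n-1}+y_n).\tag{13}$$

If $\mu_n\ge3$ and $y_{n-1}\le1$, this implies $y_n\le3y_{n-1}^2/\mu_n\le1$. Let $n_1$ be the first index with $\mu_{n_1}\ge3$. One of $y_{n_1},y_{n_1+1}$ is at most one, so this decay bound holds for all $n\ge n_1+2$. Together with (12), it gives $\sup y_n+\sum\mu_ny_n\lesssim1$.

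Let $n_2$ be the last index with $\sum_{1\le n\le n_2}\mu_n\le1/2$, so that $\mu_{n_2}\asymp1$. By (12), one of $y_{n_2},y_{n_2+1}$ is at least $1/2$. By (13), its predecessor is bounded below. Monotonicity of the minimum then gives $y_n\gtrsim1$ for all $n\le n_2$.

This bound extends upwards one shell at a time. If $y_{n+1}\ge y_{n-1}/2$, use (13) at $n+1$ to bound $y_n$ below. Otherwise (11) gives $\mu_ny_n\ge\frac34y_{n-1}^2$. All bounds are independent of $N$, and a diagonal subsequence gives the infinite profile.

It remains to bound the variation. With $D_n=y_n-y_{n-1}$, (11) reads $\hat a_nD_n+\hat c_nD_{n+1}=-\mu_ny_n$, where

$$\hat a_n=Ay_{n-1}+(A+1)y_n,\qquad\hat c_n=(A+1)y_n+y_{n+1}.$$

With $\Sigma_n=y_{n-1}+y_n+y_{n+1}$, it also reads

$$\Sigma_n(y_{n-1}-y_{n+1})=\mu_ny_n-\kappa(y_{n-1}^2-y_ny_{n+1}).\tag{14}$$

Consequently

$$\Sigma_n(\hat a_n-\hat c_n)=\mu_ny_n+\kappa(y_{n-1}y_n+y_ny_{n+1}+y_{n-1}y_{n+1}).$$

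For $n\le n_1$, Lemma 1 applies with $\theta_n=\hat c_n/\hat a_n$ and $1-\theta_n\gtrsim\kappa$. The remaining shells are controlled by $\sum\mu_ny_n$. ∎

**The linear problem.** Write $y=\bar y+b$. Then (6) becomes

$$\begin{aligned}\dot b/r+T^eb&=P^0(b)+P^1(\bar y+b)+k^{-2}R(\sigma),\\ \dot\sigma/r+T^o\sigma&=Q^0(b,\sigma)+Q^1(\bar y+b,\sigma).\end{aligned}\tag{15}$$

Both operators have the form $(Tx)_n=-a_nx_{n-1}+d_nx_n+c_nx_{n+1}$.

| | $a_n$ | $c_n$ | $d_n$ |
|---|---|---|---|
| $T^e$ | $2A\bar y_{n-1}+\bar y_n$ | $A\bar y_n+2\bar y_{n+1}$ | $\mu_n+A\bar y_{n+1}-\bar y_{n-1}$ |
| $T^o$ | $(1-\kappa)\bar y_n+(\kappa+\kappa')\bar y_{n-1}$ | $\bar y_n$ | $\mu_n+(1+\kappa')\bar y_{n-1}-\bar y_{n+1}$ |

The coefficients $a_n,c_n$ are positive. Let $C_0$ be an absolute bound for $a_n$, $c_n$ and $|d_n-\mu_n|$. Define $K$ as the first index with $\mu_K\ge5C_0$. For $n\ge K$ we have $d_n\ge4C_0$ and $d_n\asymp\mu_n$.

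Put $\omega_n=a_n-c_n-d_n$. We claim that, for small $\alpha_0$,

$$a_n\asymp c_n\asymp1,\qquad d_n\asymp\mu_n+\kappa\quad(n\le K),\qquad\sum_{n\le K}|\omega_n|\lesssim1.\tag{16}$$

The first statement follows from Lemma 2. So does the last, because

$$\omega_n^e=3(\bar y_{n-1}-\bar y_{n+1})+\kappa(2\bar y_{n-1}-\bar y_n-\bar y_{n+1})-\mu_n,$$

$$\omega_n^o=\kappa(\bar y_{n-1}-\bar y_n)-(\bar y_{n-1}-\bar y_{n+1})-\mu_n.$$

For the diagonals, (14) and $\kappa\le2\kappa'$ give

$$\Sigma_nd_n^e=\mu_n(\bar y_{n-1}+\bar y_{n+1})+\kappa(\bar y_{n-1}^2+\bar y_{n-1}\bar y_{n+1}+\bar y_{n+1}^2),$$

$$\Sigma_nd_n^o\ge\mu_n\Sigma_n+\kappa'\bar y_{n-1}(\bar y_n+\bar y_{n+1}-\bar y_{n-1}).$$

The first formula proves the claim for $d_n^e$. Its positivity gives $\bar y_{n-1}-\bar y_{n+1}\le\mu_n+\kappa\bar y_{n+1}$. Therefore

$$(1-\kappa')\mu_n+\kappa'\bar y_{n-1}(\bar y_n-\kappa\bar y_{n+1})/\Sigma_n\le d_n^o\le2\mu_n+C\kappa,$$

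which completes (16).

With $D_n=x_n-x_{n-1}$ we have the identity

$$(Tx)_n=(c_n+d_n)D_n+c_nD_{n+1}-\omega_nx_{n-1}.$$

Use this identity and Lemma 1 for $n\le K$, and $d_n\asymp\mu_n\gtrsim1$ for $n>K$. We obtain

$$\|Tx\|_1\lesssim\|x\|\lesssim\sup_n|x_n|+\sum_{n\ge1}\mu_n|x_n|+\|Tx\|_1.\tag{17}$$

**Lemma 3.** *Let $T$ be $T^e$ or $T^o$. There is a positive $\psi$ with $T\psi=0$, $\psi_0=1$, $\|\psi\|\lesssim1$ and $\psi_n\asymp1$ for $n\le K$. Moreover, if $x$ is complex, $x_0=0$, $\|x\|<\infty$ and $\mathrm{Re}\,z\ge0$, then*

$$|z|\,|x|_X+\|x\|\lesssim\|zx/r+Tx\|_1.\tag{18}$$

*Proof.* *Step 1: the zero mode.* The ratios $\zeta_n=\psi_{n+1}/\psi_n$ must satisfy $\zeta_{n-1}=a_n/(d_n+c_n\zeta_n)$. For $n\ge K$ this recursion maps $[0,\frac14]$ into $(0,\frac14]$. A limit of truncations gives a positive solution with $\zeta_n\le\frac14$ for $n\ge K-1$, and $\zeta_{K-1}\asymp1$.

For $n<K$, $\psi_{n-1}$ is a convex combination of $\psi_n$ and $\psi_{n+1}$, multiplied by $1-\omega_n/a_n$. By (16), these factors are comparable to one and their deviations from one are summable. Thus $\psi_n\asymp1$ for $n\le K$. In the tail $\mu_n\psi_n\lesssim\psi_{n-1}$, so (17) gives $\|\psi\|\lesssim1$.

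*Step 2: the fast shells.* Let $1\le m\le K$ and $G_m=\sum_{n\ge m}|(Tx)_n|$. For $v_n=x_n-\zeta_{n-1}x_{n-1}$,

$$(Tx)_n=(d_n+c_n\zeta_n)v_n+c_nv_{n+1}.$$

Since $d_n\ge4C_0$ in the tail, $\sum_{n\ge K}|v_n|\lesssim G_m$.

For $m\le n<K$, apply Lemma 1 to $D_n=v_n/\psi_n$, which are the increments of $x/\psi$. The multiplier is $\theta_n=c_n\psi_{n+1}/(a_n\psi_{n-1})$, which is less than one because $T\psi=0$. Sum the increments in pairs, and use $\zeta_n\le\frac14$ in the tail. This gives

$$\sup_{n\ge m}|x_n|\lesssim|x_{m-1}|+G_m,\qquad|x_m-\zeta_{m-1}x_{m-1}|\lesssim G_m.\tag{19}$$

*Step 3: the slow shells.* Put $g=zx/r+Tx$, $G=\|g\|_1$, $S=\sup|x_n|$ and $e_n=|z|/r_n$. Since $\mathrm{Re}\,z\ge0$,

$$\max(e_n,d_n)|x_n|\le|g_n|+C_0(|x_{n-1}|+|x_{n+1}|)\le G+2C_0S.\tag{20}$$

Let $m\ge1$ be the first index with $e_m\le e_*$, where $e_*$ is a small constant fixed in Step 4. Set $j=\min(m-1,K)$, and suppose $j\ge1$.

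Choose positive weights with $\pi_nc_n=\pi_{n+1}a_{n+1}$. In $\mathrm{Re}\sum_{n\le j}\pi_nx_n^*g_n$ all off-diagonal terms cancel except the last. Hence

$$d_j|x_j|^2+c_j\,\mathrm{Re}(x_j^*x_{j+1})\le\sum_{n\le j}\frac{\pi_n}{\pi_j}|x_n||g_n|.$$

By (16), for small $\kappa$,

$$\frac{\pi_n}{\pi_j}\lesssim\prod_{i=n}^{j-1}\frac{a_i}{c_i}\lesssim e^{C\kappa(j-n)}\lesssim\frac{r_j}{r_n}\le\frac{e_n}{e_*}.$$

Combining this with (20) gives

$$d_j|x_j|^2+c_j\,\mathrm{Re}(x_j^*x_{j+1})\lesssim e_*^{-1}G(G+S).\tag{21}$$

*Step 4: matching.* If $m\le K$, then $G_m\le G+Ce_*\sup_{n\ge m}|x_n|$. Since $\zeta_{m-1}\asymp1$, we can fix $e_*$ so small that (19) yields

$$\sup_{n>j}|x_n|\lesssim|x_j|+G,\qquad\mathrm{Re}(x_j^*x_{j+1})\ge\tfrac12\zeta_j|x_j|^2-CGS.$$

If $m>K$, then $j=K$, and (20) gives $\sup_{n>K}|x_n|\le\frac12|x_K|+G/(2C_0)$. Here $d_K\ge4c_K$.

In either case, (21) implies

$$\sup_{n\ge j}|x_n|\lesssim\sqrt{G(G+S)}.$$

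For $j=0$ this follows directly from $x_0=0$.

Only boundedly many $n\le j$ have $e_n\le4C_0$. Solving the equation for $x_{n-1}$ extends the bound across them. On the remaining shells, (20) gives $|x_n|\le G/(4C_0)+S/2$. It follows that $S\lesssim G$.

*Step 5: summation.* Sum the first inequality in (20) over the shells with $n>K$ or $e_n\ge4C_0$. The neighbouring terms are absorbed on the left, except for boundary terms of size $O(S)$. The other shells form an interval on which $\sum(e_n+\mu_n)\lesssim1$. Thus $\sum(e_n+\mu_n)|x_n|\lesssim G$. In particular $\|Tx\|_1\lesssim G$, and (17) proves (18). ∎

**Evolution in time.** Let $L=-rT$ act in $X$ with $x_0=0$, on the dense domain $\|x\|<\infty$. For fixed $\nu$, the map $z/r+T$ from this domain to $\ell^1$ is a compact perturbation of multiplication by $\mu_n$. It is injective by (18), hence invertible.

Thus $|Lx|_X\asymp\|x\|$, and the resolvent of $L$ is bounded by $C/(1+|z|)$ on $\mathrm{Re}\,z\ge0$. Such a bound implies [13, Ch. 2] that $L$ generates an analytic semigroup with

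$$\|L^je^{tL}\|_{X\to X}\le Ct^{-j}e^{-2\gamma t},\qquad j=0,1,2.\tag{22}$$

The constants depend only on the resolvent bound, so they are independent of $\nu$ and $\kappa$.

For $\tau=\min(t,1)$ and $0\le\beta<1$, define

$$[f]_\beta=\sup_{t>0}\tau^\beta|f(t)|+\sup_{t>0,\ 0<h\le\tau/2}\tau^\beta(\tau/h)^{1/2}|f(t+h)-f(t)|.$$

A superscript $Y$, $X$ or $1$ indicates that values are measured in $\|\cdot\|$, $|\cdot|_X$ or $\|\cdot\|_1$. Bounded bilinear maps obey $[fg]_\beta\lesssim[f]_0[g]_\beta$.

The next lemma is weighted Hölder maximal regularity [13, §4.3]. We include the argument to display its uniformity.

**Lemma 4.** *The solution of $\dot x/r+Tx=g$, with prescribed $x_0(t)$, satisfies*

$$[x]_\beta^Y+[x]_0^X\le C_\beta\left([g]_\beta^1+[x_0]_0+I_\beta\right).$$

*Here $I_0=\|x(0)\|$, and $I_\beta=\sum_{n\ge1}k_n^{4/3-2\beta}|x_n(0)|$ for $\beta>0$. The estimate remains true when $x$, $g$ and $x_0$ are multiplied by $e^{\gamma t}$.*

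*Proof.* The boundary value only adds $a_1x_0$ to $g_1$, so take $x_0=0$. For the free evolution, the case $\beta=0$ follows from (22). For $\beta>0$, use $|\mathbf 1_n|_X=r_n^{-1}$ and $|L\mathbf 1_n|_X\lesssim k_n^{4/3}$. They give, for $j=1,2$,

$$t^{j-1}|L^je^{tL}\mathbf 1_n|_X\lesssim e^{-2\gamma t}\min\big((tr_n)^{-1},k_n^{4/3}\big)\le e^{-2\gamma t}t^{-\beta}k_n^{4/3-2\beta}.$$

Summing over $n$ gives the required bound.

For the forced part put $f=rg$, normalize $[f]_\beta^X=1$, and let $\Gamma(t)=Le^{tL}$ and $t_1=t-\tau/2$. Then

$$Lx(t)=\int_0^{t_1}\Gamma(t-s)f(s)\,ds+\int_{t_1}^t\Gamma(t-s)\big(f(s)-f(t)\big)ds+(e^{(t-t_1)L}-1)f(t).$$

By (22), each term is $O(\tau^{-\beta})$. Replace $t$ by $t'=t+h$, keeping $t_1$ fixed. The first integral changes by $O(h\tau^{-1-\beta})$. The other two terms change by

$$\begin{aligned}&\int_{t_1}^t\big(\Gamma(t'-s)-\Gamma(t-s)\big)\big(f(s)-f(t)\big)ds+\int_t^{t'}\Gamma(t'-s)\big(f(s)-f(t')\big)ds\\&\quad+(e^{hL}-1)\big(f(t')-f(t)\big)+(e^{(t'-t_1)L}-e^{(t-t_1)L})f(t).\end{aligned}$$

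Since $\|\Gamma(s+h)-\Gamma(s)\|\lesssim h/(s(s+h))$, each of these is $O(\tau^{-\beta}(h/\tau)^{1/2})$. This bounds $[x]_\beta^Y$.

The equation now gives $|\dot x|_X\lesssim\tau^{-\beta}$, which is integrable at zero. Together with $|x|_X\lesssim\|x\|$ for $t\ge1$, this bounds $[x]_0^X$. For the exponential weight, replace $L$ by $L+\gamma$, decreasing $\gamma$ if necessary. ∎

**Proof of the Theorem.** Choose $\beta\in(0,1)$ with $2\beta>8/3-\rho$. This is possible precisely because $\rho>2/3$. The initial odd field then has $I_\beta\lesssim\delta$. Use the norms

$$U=[b]_0^Y,\qquad V=[\sigma]_\beta^Y+[\sigma]_0^X.$$

Insert a pair $(b,\sigma)$ in the right sides of (15) and solve the resulting linear problems. By (9), (10) and Lemma 4, the new pair satisfies

$$U_{\rm new}\lesssim\delta+\alpha(1+U)^2+U^2+V^2,\qquad V_{\rm new}\lesssim\delta+(\alpha+U)V.$$

The bilinear bounds also give a Lipschitz constant $O(\alpha+U+V)$. For small $\alpha_0,\delta_0$, this map is a contraction on a set

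$$U\le C(\delta+\alpha),\qquad V\le C\delta.$$

Its fixed point is a global solution with bounded $u_n^\pm$. Uniqueness among bounded solutions follows from Duhamel's formula for (4), the bound $k_ne^{-\nu k_n^2t}\le(\nu t)^{-1/2}$, and Gronwall's inequality. Lemma 2 and the bounds on $U,V$ prove (i).

The difference of two solutions solves a linear equation with coefficients of size $O(\delta+\alpha)$ and zero boundary values. That problem is a contraction both with and without the weight $e^{\gamma t}$. This proves (ii).

For (iii), restart at $t_0$ and use $\beta=0$. This is allowed because $\|\sigma(t_0)\|\lesssim\delta$. The construction applies to both the full and the modified system. The deleted terms have norm

$$[\cdot]_0^1\lesssim\delta^2\sum_{n\ge m}k_n^{-2}\lesssim\delta^2k_m^{-2}.$$

Let $U',V'$ be the norms of the differences. After absorbing small terms,

$$U'\lesssim\delta V'+\delta^2k_m^{-2},\qquad V'\lesssim\delta U'.$$

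These inequalities give (iii).

For (iv), let $\psi$ be the zero mode of $T^o$. The field $\sigma-\eta\psi$ solves the second equation in (15), with boundary value $q-\eta$ and the additional source $\eta\,(Q^0(b,\psi)+Q^1(y,\psi))$. Both have size $O(|\eta|(\delta+\alpha))$. Split the field into a driven part with zero initial data and a freely decaying part. Lemma 4, used as above, gives

$$\|\sigma(t)-\eta\psi\|\lesssim|\eta|(\delta+\alpha)+\delta e^{-\gamma t},\qquad t\ge1.$$

After time $C\log(2/|\eta|)$ the second term is no larger than the first. For small $\alpha_0,\delta_0$, it follows that $\sigma_n/\eta\asymp1$ on $1\le n\le K$. Finally,

$$E_n=2r_n^{-1}(y_n^2+k_n^{-2}\sigma_n^2),\qquad H_n=4r_n^{-1}y_n\sigma_n,$$

$$\epsilon_E=4\sum_n\mu_n(y_n^2+k_n^{-2}\sigma_n^2)\asymp1,\qquad\frac{\epsilon_H}\eta=8\sum_n\mu_n\bar y_n\psi_n+O(\delta+\alpha)\asymp1.$$

In (5), the helicity stored above shell $n$ is $O(|\eta|k_n^{-2/3})$. The dissipation in the first $n$ shells is $O(|\eta|\mu_n)$. Integrating (5) over a unit interval proves the statement about $\Pi_n^H$, and the same argument applies to $\Pi_n^E$. ∎

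In conclusion, the passive regime proposed in [1] is an attracting state of an open set of helical shell models, uniformly in the Reynolds number. It does not follow from power counting alone, as Propositions 1 and 2 show. The theorem is local in the initial data and describes a non-intermittent cascade. It does not settle statistical passivity in the chaotic regime of (3), or determine the anomalous exponents measured there.
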